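\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\cc{{\mathcal C}}
\def\ee{{\mathcal E}}
\def\pp{{\mathcal P}}
\def\ss{{\mathcal S}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density of extremals]{On the density of extremals in the cone of positive, positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cone of continuous, non-negative, positive definite functions on $\R^d$. Jaming, Matolcsi and R\'ev\'esz proved that a compactly supported radial element is extremal when its Fourier transform has only real zeros. We show that this condition is also necessary for radially non-increasing functions, but that in general it captures only a meagre set of extremals: the extremals form a dense $G_\delta$ subset of the whole cone. This holds in every dimension, with or without radial symmetry, in the Schwartz class, and among smooth functions supported in a given symmetric convex body.

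In particular, there are non-Gaussian extremals that are strictly positive together with their Fourier transform. This disproves a conjecture attributed to Borisov.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bochner's theorem represents every continuous positive definite function as a mixture of characters, and the characters generate the extremal rays of the cone of these functions. Much less is understood when the functions must also be non-negative. The study of such \emph{positive positive definite} functions was advocated by L\'evy \cite{Le}. The problem of finding their extremals is attributed to Choquet, and Ga\'al and R\'ev\'esz \cite[Section 4]{GR} record it as open even on the real line.

We begin with some notation. The Fourier transform is
$$
\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\,\mathrm{d}x .
$$
Let $\pp_d$ be the cone of all continuous, non-negative, positive definite functions on $\R^d$, and let $\Omega_d^+$ be the subcone of radial ones. Thus $\pp_1=\Omega_1^+$. For $f\in\pp_d$ put
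$$
I(f)=\{g\in\pp_d\,:\ f-g\in\pp_d\}.
$$
A non-zero $f$ is \emph{extremal in $\pp_d$} if $I(f)$ contains only multiples of $f$. A non-zero radial $f$ is \emph{extremal in $\Omega_d^+$} if $I(f)\cap\Omega_d^+$ contains only multiples of $f$. For radial functions the first property implies the second. When $f$ is radial we write $f(r)$ for its value on the sphere of radius $r$, and we call the even function $F$ with $\widehat f(\xi)=F(|\xi|)$ the \emph{profile} of $\widehat f$.

\medskip

Borisov \cite{Bor} deduced from Hardy's uncertainty principle that Gaussians are extremal. He asked whether there are other extremals among the functions that are strictly positive, have a strictly positive Fourier transform, and satisfy some integrability conditions. The closest work to ours is that of Jaming, Matolcsi and R\'ev\'esz \cite{JMR}. Their main theorem states that a compactly supported $f\in\Omega_d^+$ is extremal in $\Omega_d^+$ if the entire function $F$ has only real zeros. They also found extremal Hermite functions, and one computer-assisted example of a compactly supported extremal for which $F$ has non-real zeros. In each of their integrable non-Gaussian examples, $f$ or $\widehat f$ vanishes somewhere. They record as Borisov's conjecture the statement that this is unavoidable in $L^2(\R)\cap\cc(\R)$, and they express doubt about it.

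\medskip

Our main result, Theorem \ref{th:main}, is that \emph{the extremals form a dense $G_\delta$ subset of the cone}. It holds for both $\pp_d$ and $\Omega_d^+$, for every $d\geq1$. One may use locally uniform convergence or the Schwartz topology. One may also prescribe a ball containing the support (for $\pp_d$, any symmetric convex body) and use uniform or $\cc^\infty$ convergence. Since strict positivity is a generic property too, Borisov's conjecture fails in every dimension (Corollary \ref{cor:borisov}). Likewise, the Fourier transform of a generic compactly supported extremal has \emph{no} real zero.

We also sharpen the criterion of \cite{JMR} itself. Compact support can be replaced by a Laguerre--P\'olya factorization of $F$, and the conclusion holds in the larger cone $\pp_d$ (Theorem \ref{th:LP}). For functions that are positive inside their supporting ball, we give a necessary and sufficient condition for extremality when $F$ has finitely many non-real zeros. For compactly supported, radially non-increasing functions, we prove the converse of the theorem of \cite{JMR}, with no assumption on the zeros (Theorem \ref{th:iff}). Along the way we answer Questions 1 and 3 of \cite{JMR}.

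\medskip

The proof of density has three steps. The first comes from \cite{JMR}: dividing by the real zeros of $F$ and applying the Phragm\'en--Lindel\"of principle shows that $I(f)$ is finite dimensional when $F$ has finitely many non-real zeros. The second is that a suitable gap in the support of $f$ then forces this dimension to be one. The third is a perturbation that produces both features. We add to $f$ a faint shell just outside its support, which creates the gap and makes $F$ oscillate at infinity. We then push all the distant minima of $F$ exactly to zero, by a correction that leaves the gap untouched.

\medskip

Section \ref{sec:prelim} collects the tools. Section \ref{sec:criteria} contains the extremality criteria, and Section \ref{sec:density} the density theorem. The last section states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts}

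\begin{fact}[Stability]\label{fact:stab}
The elements of $\pp_d$ are even. The cone is stable under products, locally uniform limits, convolution with its integrable elements, and invertible linear changes of variables. If $f\in\pp_d$ is integrable, then $\widehat f$ is an integrable element of $\pp_d$, and $I(f)$ consists of the continuous $g$ with $0\leq g\leq f$ and $0\leq\widehat g\leq\widehat f$. In particular, $f$ is extremal if and only if $\widehat f$ is.
\end{fact}

\begin{fact}[Projections]\label{fact:proj}
Let $f\in\pp_d$ have compact support and let $|\theta|=1$. The function $f_\theta(s)=\int_{\theta^\perp}f(s\theta+y)\,\mathrm{d}y$ has Fourier transform $t\mapsto\widehat f(t\theta)$. Hence $f_\theta\in\pp_1$, and $g\in I(f)$ implies $g_\theta\in I(f_\theta)$.
\end{fact}

The extreme points of a metrizable compact convex set form a $G_\delta$ set \cite[Chapter 1]{Ph}. We need the following variant.

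\begin{lemma}\label{lem:gdelta}
The extremals of $\pp_d$ form a $G_\delta$ subset of $\pp_d$ for the topology of locally uniform convergence.
\end{lemma}

\begin{proof}
Let $A_n$ be the set of $f\in\pp_d$ for which some $g\in I(f)$ satisfies
$$
\max_{|x|\leq n}|f(0)g(x)-g(0)f(x)|\geq 1/n .
$$
The non-extremal elements form the set $\{0\}\cup\bigcup_n A_n$, so it suffices to show that $A_n$ is closed. If $g\in I(f)$, the positive definiteness of $g$ and of $f-g$ gives
$$
|g(x)-g(y)|^2\leq 2g(0)\bigl(g(0)-g(x-y)\bigr)\leq 2f(0)\bigl(f(0)-f(x-y)\bigr).
$$
So if $f_j\in A_n$ and $f_j\to f$, the corresponding $g_j$ are bounded and equicontinuous. A subsequence converges locally uniformly, and its limit shows that $f\in A_n$.
\end{proof}

\subsection{Entire functions}

Let $\ee_a$ be the set of entire functions $F$ on $\C$ such that
$$
|F(z)|\leq C(1+|z|)^Me^{2\pi a|\mathrm{Im}\,z|}
$$
for some $C,M$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho}, these are the Fourier transforms of the distributions supported in $[-a,a]$. The even elements of $\ee_a$ are the profiles of the Fourier transforms of radial distributions supported in $\overline B_a=\{x\in\R^d:|x|\leq a\}$.

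We use two classical results from \cite{Lev}. First, a quotient of two entire functions of exponential type, if entire, is of exponential type. Second, let $R\not\equiv0$ be of exponential type, real and polynomially bounded on $\R$. Then there is $\sigma\geq0$ with
\begin{equation}\label{eq:indicator}
\limsup_{r\to\infty}r^{-1}\log|R(re^{i\omega})|=\sigma|\sin\omega|\quad\text{for all }\omega,
\end{equation}
and $R$ is a polynomial if $\sigma=0$.

\begin{lemma}\label{lem:jensen}
Let $F\in\ee_1$ be even, with $F(0)\neq0$. Assume that $F$ has zeros of order at least two at points $\tau_N<\tau_{N+1}<\cdots$, where $0<\tau_k\leq k+1$. Then $F$ has finitely many non-real zeros.
\end{lemma}

\begin{proof}
By Jensen's formula, the sum of $\log^+(r/|z|)$ over all zeros $z$ of $F$ is at most $4r+O(\log r)$. By Stirling's formula, the double zeros $\pm\tau_k$ contribute at least
$$
4\sum_{k\geq N}\log^+\frac r{k+1}=4r-O(\log r).
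$$
The remaining zeros contribute $O(\log r)$, so they are finite in number.
\end{proof}

\subsection{Bessel functions and auxiliary kernels}\label{sec:kernels}

We write $O_2(1/t)$ for a function that is $O(1/t)$ as $t\to+\infty$, together with its first two derivatives. Recall that $z^{-\nu}J_\nu(z)$ has only real zeros when $\nu>-1$ \cite[Chapter XV]{Wa}.

Let $\mu$ be the uniform probability measure on the unit sphere of $\R^d$. The profile of $\widehat\mu$ is
$$
\Sigma(z)=\Gamma(d/2)(\pi z)^{1-d/2}J_{d/2-1}(2\pi z).
$$
It belongs to $\ee_1$ and has only real zeros. Hankel's asymptotic expansion \cite[Chapter VII]{Wa}, which may be differentiated, gives
\begin{equation}\label{eq:hankel}
\Sigma(t)=c_d\,t^{-\alpha}\bigl(-\cos2\pi(t-t_0)+O_2(1/t)\bigr),\qquad\alpha=\frac{d-1}2,
\end{equation}
with $c_d>0$ and $t_0\in(-1/2,1/2]$ depending on $d$.

\begin{fact}[A mollifier with real zeros]\label{fact:psi}
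There is a smooth $\psi\in\Omega_d^+$, supported in $\overline B_1$, with $\int\psi=1$, such that the profile $\Psi$ of $\widehat\psi$ has only real zeros.
\end{fact}

Indeed, take the infinite convolution of the normalized indicators of the balls of radii $\frac14,\frac14,\frac18,\frac18,\ldots$ Then $\Psi$ is a locally uniformly convergent product of squares of dilates of $cz^{-d/2}J_{d/2}(2\pi z)$, and it decreases rapidly on $\R$. We set $\psi_\delta(x)=\delta^{-d}\psi(x/\delta)$. Since $\psi(0)>0$, the function $f*\psi_\delta$ is positive wherever $f\in\pp_d$ is.

From now on, a \emph{body} is a non-empty bounded open convex set $U$ with $U=-U$, and balls are centred at the origin.

\begin{fact}[Positive bumps]\label{fact:bump}
If $U$ is a body and $S\subset U$ is compact, there is a smooth $\ffi\in\pp_d$ with compact support in $U$, such that $\ffi>0$ on $S$ and $\widehat\ffi>0$ on $\R^d$. It can be taken radial if $U$ is a ball.
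\end{fact}

One takes $\ffi(x)=e^{-\pi|x|^2}(\chi_V*\chi_V*\psi_\delta)(x)$, where $V=\frac\lambda2U$, $\lambda<1$ is close to $1$, and $\delta$ is small.

Finally, fix an even Schwartz function $\beta\geq0$ on $\R$ with $\beta\in\ee_{1/8}$, $\beta(0)>0$ and $\int\beta=1$. With $\sinc t=\frac{\sin\pi t}{\pi t}$, put
$$
b(t)=\frac{\beta(t)}{\beta(0)}\sinc t,\qquad K_s=\beta*(1+t^2)^{-s/2}\quad(s\geq0).
$$
Then $b\in\ee_{5/8}$ is an even Schwartz function, $b(0)=1$, and $b$ vanishes at the other integers. The function $K_s\in\ee_{1/8}$ is even and strictly positive on $\R$. It satisfies $K_s^{(j)}(t)=O(t^{-s-j})$ for all $j$, and
\begin{equation}\label{eq:K}
t^sK_s(t)=1+O_2(1/t).
\end{equation}

\section{Fourier transforms with few non-real zeros}\label{sec:criteria}

\subsection{The interval generated by a function}

The proof of the next theorem follows the compactly supported case treated in \cite{JMR}. An extra step is needed because $F$ may now have order two.

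\begin{theorem}\label{th:LP}
Let $f\in\Omega_d^+$ be non-zero and integrable. Assume that the profile of $\widehat f$ is $F=PE$, where $P$ is an even real polynomial without real zeros and
\begin{equation}\label{eq:E}
E(z)=e^{-\kappa z^2}\prod_k\Bigl(1-\frac{z^2}{\tau_k^2}\Bigr)^2,\qquad\kappa\geq0,\quad\tau_k>0,\quad\sum_k\tau_k^{-2}<\infty.
\end{equation}
Then every $g\in I(f)$ satisfies $\widehat g(\xi)=Q(\xi)E(|\xi|)$, where $Q$ is an even real polynomial on $\R^d$ with $\deg Q\leq\deg P$. In particular, if $P$ is constant, then $f$ is extremal in $\pp_d$.
\end{theorem}

\begin{proof}
As $F$ is entire and $f\geq0$, all exponential moments of $f$ are finite \cite[Theorem 7.1.1]{Lu}. The same is then true of $g$, which we may assume non-zero. Fix $|\theta|=1$ and let $G(z)=\widehat g(z\theta)$. This is an even entire function, and for real $x,y$,
\begin{equation}\label{eq:twoaxes}
0\leq G(x)\leq F(x),\qquad|G(x+iy)|\leq G(iy)\leq F(iy).
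\end{equation}
The first inequality shows that $G/E$ is entire. Write $G(z)/E(z)=R(z^2)$. By \eqref{eq:twoaxes}, $|R(w)|\leq|P(\sqrt w)|$ for all real $w$, positive or negative.

The product $E_0(w)=\prod_k(1-w/\tau_k^2)^2$ has exponential type zero, and $|E_0(w)|\geq1$ when $\mathrm{Re}\,w\leq0$. For each $\eps>0$ we have $F(iy)\leq C_\eps e^{(\kappa+\eps)y^2}$. Hence, for $w=(x+iy)^2=re^{i\omega}$,
$$
|R(w)E_0(w)|=|G(x+iy)|\,e^{\kappa(x^2-y^2)}\leq C_\eps e^{\kappa x^2+\eps y^2}\leq C_\eps e^{\kappa r\cos^2(\omega/2)+\eps r}.
$$
Thus $R$ is of exponential type, and the number $\sigma$ in \eqref{eq:indicator} satisfies $\sigma\sin\omega\leq\kappa\cos^2(\omega/2)$ for $\pi/2<\omega<\pi$. Letting $\omega\to\pi$ gives $\sigma=0$. So $R(z^2)$ is a polynomial in $z$, of degree at most $\deg P$.

The function $\widehat g(\xi)/E(|\xi|)$ is analytic near $0$. We have shown that its restriction to each line through $0$ is a polynomial of degree at most $\deg P$. The homogeneous terms of higher degree in its Taylor series therefore vanish, which proves the theorem.
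\end{proof}

\begin{example}
Let $\Lambda(x)=(1-|x|)_+$ and $\gamma(x)=e^{-\pi x^2}$ on $\R$. Question 3 of \cite{JMR} asks whether $\Lambda*\gamma$ and $h=\gamma\cdot(\Lambda*\gamma)$ are extremal. The first one is, since its Fourier transform $\gamma\sinc^2$ has the form \eqref{eq:E}.

The second one is not. Restricting the integral defining $\Lambda*\gamma$ to $\frac12\leq|s|\leq\frac34$ gives $h(x)\geq ce^{-2\pi x^2+\pi|x|}$. Moreover
$$
\widehat h(\xi)=e^{-\pi\xi^2/2}\int_\R e^{-2\pi(s-\xi/2)^2}\sinc^2s\,\mathrm{d}s\geq\frac{c\,e^{-\pi\xi^2/2}}{1+\xi^2}.
$$
The function $g=\gamma^2*\Lambda(4\,\cdot)$ satisfies $g(x)\leq Ce^{-2\pi x^2+\pi|x|}$, and $\widehat g(\xi)=Ce^{-\pi\xi^2/2}\sinc^2(\xi/4)$. So a small multiple of $g$ lies in $I(h)$. It is not proportional to $h$, because $\widehat g$ has real zeros and $\widehat h$ has none.

Thus $h$ is a product of two extremals, $\widehat h$ is a convolution of two extremals, and neither is extremal. Both parts of Question 1 of \cite{JMR} have a negative answer.
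\end{example}

\subsection{Compactly supported functions}

Let $f\in\Omega_d^+$ be non-zero and compactly supported. Its profile $F$ is positive on the imaginary axis, its real zeros have even order, and its non-real zeros come in quadruples $\pm\zeta,\pm\overline\zeta$. We denote the number of non-real zeros, with multiplicity, by $4m$, where $0\leq m\leq\infty$.

If $m<\infty$, Hadamard's theorem applied to $F(\sqrt w)$ gives $F=PE$ as in Theorem \ref{th:LP}, with $\kappa=0$ and $\deg P=4m$. For an even polynomial $q$ in one variable, we write $q(D)$ for the polynomial in the Laplacian whose Fourier multiplier is $q(|\xi|)$.

\begin{theorem}\label{th:gap}
Let $f\in\Omega_d^+$ be non-zero and compactly supported, with $m<\infty$. Assume that $f$ vanishes on an annulus $r_1<|x|<r_2$. Put $f_{\rm out}=f\chi_{\{|x|\geq r_2\}}$, and let $F_{\rm out}$ be the profile of its Fourier transform. If $F$ and $F_{\rm out}$ have no common non-real zero, then $f$ is extremal in $\pp_d$.
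\end{theorem}

\begin{proof}
Let $g\in I(f)$, and let $Q$ be given by Theorem \ref{th:LP}. Then $P(|\xi|)\widehat g=Q\widehat f$. In other words $P(D)g=\mathcal Qf$ as distributions, where $\mathcal Q$ is the differential operator with multiplier $Q$.

Since $0\leq g\leq f$, the function $g$ also vanishes on the annulus. Differential operators are local, so $P(D)g_{\rm out}=\mathcal Qf_{\rm out}$. Taking Fourier transforms, we get, for $|\theta|=1$ and $z\in\C$,
$$
P(z)\,\widehat{g_{\rm out}}(z\theta)=Q(z\theta)F_{\rm out}(z).
$$
No zero of $P$ is a zero of $F_{\rm out}$, so $P(z)$ divides the polynomial $Q(z\theta)$. As $\deg Q\leq\deg P$, the quotient is a constant. It equals $Q(0)/P(0)$, which does not depend on $\theta$. Hence $g$ is a multiple of $f$.
\end{proof}

At the other extreme, suppose that $f$ has no zero inside its support. Extremality is then decided by the behaviour of $f$ at the boundary.

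\begin{theorem}\label{th:iff}
Let $f\in\Omega_d^+$ be positive for $|x|<a$ and zero for $|x|\geq a$. Put
$$
T_k(r)=\int_r^a(s-r)^kf(s)\,\mathrm{d}s,\qquad0\leq r<a.
$$
\begin{enumerate}
\item[(i)] If $1\leq m<\infty$, then $f$ is extremal in $\Omega_d^+$ if and only if $T_{4m-1}/f$ is unbounded on $[0,a)$.
\item[(ii)] Assume that $T_3/f$ is bounded, as is the case when $f(r)$ is non-increasing. Then $f$ is extremal, in $\Omega_d^+$ or in $\pp_d$, if and only if $F$ has only real zeros.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $1\leq j\leq m$ be an integer and let $n=4j$. Let $p$ be the real polynomial of degree $n$, with $p(0)=1$, whose zeros are $j$ of the non-real quadruples of $F$. Define $\phi$ by $\widehat\phi(\xi)=F(|\xi|)/p(|\xi|)$. Since $F/p\in\ee_a$, the radial function $\phi$ is supported in $\overline B_a$. It is of class $\cc^n$ because $\widehat f$ is integrable, and $p(D)\phi=f$.

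In the variable $r>0$, this is an ordinary differential equation of order $n$, with smooth coefficients and a non-zero constant leading coefficient. The Cauchy data of $\phi$ at $a$ vanish. Variation of constants gives
$$
\phi^{(l)}(r)=\int_r^a\partial_r^lW(r,s)f(s)\,\mathrm{d}s,\qquad0\leq l<n,
$$
where $W$ is smooth, and $\partial_r^lW$ on the diagonal is zero for $l<n-1$ and a non-zero constant for $l=n-1$. By Taylor's formula and the positivity of $f$,
$$
\phi^{(l)}(r)=\bigl(c_l+o(1)\bigr)T_{n-1-l}(r)\quad\text{as }r\to a,\qquad c_l\neq0.
$$
Now $T_{k+1}(r)\leq(a-r)T_k(r)$. It follows that, for every even polynomial $q\neq0$ of degree less than $n$,
\begin{equation}\label{eq:edge}
|q(D)\phi(r)|\asymp T_{n-1-\deg q}(r)\quad\text{as }r\to a.
\end{equation}

Suppose that $T_{4j-1}/f$ is bounded. By \eqref{eq:edge} with $q=1$, and because $f>0$ in the open ball, we have $|\phi|\leq Cf$. We also have $|\widehat\phi|\leq C\widehat f$, since $p$ is bounded below on $\R$ by a positive constant. So $f\pm\eps\phi\in\Omega_d^+$ for small $\eps$. As $\phi$ is not a multiple of $f$, the function $f$ is not extremal in $\Omega_d^+$. The choice $j=m$ proves one implication in (i). The choice $j=1$ proves the necessity in (ii), and the sufficiency there is Theorem \ref{th:LP}.

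Conversely, let $1\leq m<\infty$ and take $j=m$. Suppose that some radial $g\in I(f)$ is not a multiple of $f$. By Theorem \ref{th:LP} and division of polynomials, $g=cf+q(D)\phi$ for some even $q\neq0$ of degree less than $4m$. Then $|q(D)\phi|\leq Cf$. By \eqref{eq:edge}, $T_{4m-1-\deg q}/f$ is bounded, and so is $T_{4m-1}/f$.
\end{proof}

\section{Density of the extremals}\label{sec:density}

For a body $U$, let $\cc_U$ and $\cc_U^\infty$ be the spaces of continuous, respectively smooth, functions on $\R^d$ with support in $\overline U$. The first carries the uniform norm, and the second the topology of uniform convergence of all derivatives.

\subsection{Pushing the minima to zero}

Fix $t_0\in(-1/2,1/2]$, and put
$$
t_k=t_0+k,\qquad\Delta_k=[t_k-\tfrac12,t_k+\tfrac12],\qquad v(t)=1-\cos2\pi(t-t_0).
$$
The point of the next lemma is that the correction $B_N$ lies in $\ee_{5/8}$, although $v$ only lies in $\ee_1$. This is what will preserve the gap.

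\begin{lemma}\label{lem:touch}
Let $u$ be an even, strictly positive $\cc^2$ function on $\R$. Assume that $\rho=u-v$ satisfies $\rho=O_2(1/t)$, and $\rho(t)\geq c/t$ for some $c>0$ and all large $t$. Then for all large $N$ there are an even function $B_N\in\ee_{5/8}$, real on $\R$, and points $\tau_k=t_k+O(1/N)$, $k\geq N$, such that:
\begin{enumerate}
\item[(a)] $\sup_\R|B_N|=O(1/N)$;
\item[(b)] $u+B_N\geq u/2$ on $[0,t_N-\frac12]$;
\item[(c)] for $k\geq N$, $(u+B_N)(\tau_k)=0$ and $(u+B_N)(t)\geq(t-\tau_k)^2$ on $\Delta_k$.
\end{enumerate}
Moreover, if $L$ is an odd real Schwartz function, there is an odd $D_N\in\ee_{5/8}$, real on $\R$, such that
\begin{enumerate}
\item[(d)] $D_N(\tau_k)=-L(\tau_k)$ for $k\geq N$, and $\sup_\R(|D_N|+|D_N'|)=O(N^{-2})$.
\end{enumerate}
The implied constants do not depend on $k$ or $N$.
\end{lemma}

\begin{proof}
For a bounded real sequence $a=(a_k)_{k\geq N}$, with supremum norm $\|a\|$, form the cardinal series
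$$
B_a^\pm(t)=\sum_{k\geq N}a_k\bigl(b(t-t_k)\pm b(t+t_k)\bigr).
$$
Since $b$ is a Schwartz function, $B_a^\pm$ and its first two derivatives are $O(\|a\|)$ on $\R$. Its spectrum lies in $[-\frac58,\frac58]$, so $B_a^\pm\in\ee_{5/8}$. Put $a_j=0$ for $0\leq j<N$. As $b(t_j-t_k)=\delta_{jk}$ and $\sum_{k\geq N}|b(t_j+t_k)|=O(1/N)$, we have
\begin{equation}\label{eq:cardinal}
|B_a^\pm(t)-a_j|\leq C\|a\|\bigl(N^{-1}+|t-t_j|\bigr),\qquad j\geq0,\ t\in\R.
\end{equation}

Choose $M$ such that, for all large $N$, $|\rho(t)|\leq M/(2N)$ whenever $t\geq t_N-\frac12$. Let $\|a\|\leq M/N$ and $k\geq N$. On $\Delta_k$, the function $u+B_a^+$ differs from $v$ by $O(1/N)$ in $\cc^2$ norm. We have $v(t)\geq8(t-t_k)^2$ on $\Delta_k$, and $v''(t)\geq2\pi^2$ for $|t-t_k|\leq\frac16$. So, for large $N$, $u+B_a^+$ attains its minimum $m_k(a)$ over $\Delta_k$ at a single point $\tau_k(a)=t_k+O(1/N)$, and
\begin{equation}\label{eq:quad}
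(u+B_a^+)(t)\geq m_k(a)+\bigl(t-\tau_k(a)\bigr)^2,\qquad t\in\Delta_k.
\end{equation}

Define $\Phi(a)=\bigl(a_k-m_k(a)\bigr)_{k\geq N}$. By \eqref{eq:cardinal},
$$
m_k(a)-a_k=\rho\bigl(\tau_k(a)\bigr)+O(N^{-2}).
$$
Hence $\Phi$ maps the ball $\|a\|\leq M/N$ into itself when $N$ is large. For $a,a'$ in this ball, the definition of a minimum gives
$$
B^+_{a-a'}\bigl(\tau_k(a)\bigr)\leq m_k(a)-m_k(a')\leq B^+_{a-a'}\bigl(\tau_k(a')\bigr).
$$
By \eqref{eq:cardinal}, both bounds equal $a_k-a_k'+O(\|a-a'\|/N)$. So $\Phi$ is a contraction for large $N$. At its fixed point $a$, we have $m_k(a)=0$ for all $k\geq N$. Put $B_N=B_a^+$ and $\tau_k=\tau_k(a)$. Then (a) holds, and (c) follows from \eqref{eq:quad}.

Let $0\leq j<N$ and $t\in\Delta_j$, $t\geq0$. The assumptions on $u$ give $u(t)\geq c'\bigl(N^{-1}+(t-t_j)^2\bigr)$ with $c'>0$ independent of $j$ and $N$. On the other hand, \eqref{eq:cardinal} gives
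$$
|B_N(t)|\leq C\bigl(N^{-2}+N^{-1}|t-t_j|\bigr)\leq C'N^{-1/2}\bigl(N^{-1}+(t-t_j)^2\bigr).
$$
This proves (b) for large $N$.

Finally, by \eqref{eq:cardinal}, the linear map $a\mapsto\bigl(B_a^-(\tau_k)\bigr)_{k\geq N}$ differs from the identity by $O(1/N)$ in operator norm. So $B_a^-(\tau_k)=-L(\tau_k)$, $k\geq N$, has a solution with $\|a\|=O(N^{-2})$, and $D_N=B_a^-$ satisfies (d).
\end{proof}

\subsection{Radial functions}

\begin{proposition}\label{prop:radial}
Let $U$ be a ball. Every $f\in\Omega_d^+\cap\cc_U^\infty$ is a limit in $\cc_U^\infty$ of radial functions that are extremal in $\pp_d$.
\end{proposition}

\begin{proof}
Replacing $f$ by $f(x/\lambda)$, with $\lambda<1$ close to $1$, we may assume that $\supp f\subset U$. After a change of scale, $\supp f\subset\{|x|<1\}$ and $\overline B_1\subset U$. Adding a small function from Fact \ref{fact:bump}, we may also assume that $f>0$ on $\overline B_{7/8}$. Fix $\delta<1/8$ so small that $f*\psi_\delta$ is as close to $f$ as we wish, and that
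$$
\supp(f*\psi_\delta)\subset\overline B_{1-2\delta},\qquad\overline B_{1+\delta}\subset U.
$$

Take $c_d$, $\alpha$ and $t_0$ from \eqref{eq:hankel}, and put
$$
K=c_dK_\alpha,\qquad H=\Sigma+K+AKK_1 .
$$
By \eqref{eq:hankel} and \eqref{eq:K}, $1+\Sigma/K=v+O_2(1/t)$. We can therefore fix $A$ so large that $H>0$ on $\R$ and $H/K-v\geq1/t$ for large $t$. The profile $F$ of $\widehat f$ is a non-negative Schwartz function. So for each $\eps>0$, Lemma \ref{lem:touch} applies to
$$
u=\frac HK+\frac F{\eps K}.
$$
For large $N$, put
$$
F_N=\eps K\,(u+B_N)=F+\eps H+\eps KB_N .
$$
This even function belongs to $\ee_1$, is non-negative on $\R$, is positive at $0$, and vanishes at every $\tau_k$, $k\geq N$. These zeros have order at least two. By Lemma \ref{lem:jensen}, $F_N$ has finitely many non-real zeros.

Define $f_N$ by $\widehat{f_N}(\xi)=\Psi(\delta|\xi|)F_N(|\xi|)\geq0$. Then
$$
f_N=f*\psi_\delta+\eps\,\mu*\psi_\delta+\eps h+h_N,
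$$
where the profiles of $\widehat h$ and $\widehat{h_N}$ are $\Psi(\delta\,\cdot)(K+AKK_1)$ and $\eps\Psi(\delta\,\cdot)KB_N$. Since $K+AKK_1$ and $KB_N$ belong to $\ee_{3/4}$, the smooth real functions $h$ and $h_N$ are supported in $\overline B_{7/8}$. On that ball $f*\psi_\delta$ has a positive minimum. The function $h$ does not depend on $\eps$ or $N$. For fixed $\eps$, property (a) and the rapid decay of $\Psi$ show that $h_N\to0$ in $\cc_U^\infty$. Choosing first $\eps$ small and then $N$ large, we get $f_N\geq0$, and $f_N$ is as close to $f*\psi_\delta$ as we wish.

Thus $f_N\in\Omega_d^+$, and the profile of $\widehat{f_N}$ has finitely many non-real zeros. Moreover $f_N$ vanishes for $1-2\delta<|x|<1-\delta$, and its outer part is $\eps\,\mu*\psi_\delta$. The Fourier transform of this part has profile $\eps\Sigma(z)\Psi(\delta z)$, which has only real zeros. By Theorem \ref{th:gap}, $f_N$ is extremal in $\pp_d$.
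\end{proof}

\subsection{Non-radial functions}

Without radial symmetry we work in one direction at a time. The sphere is replaced by two points. A second correction keeps the Fourier transform non-negative near the line on which it is made to vanish.

\begin{proposition}\label{prop:direction}
Let $d\geq2$, let $U$ be a body, and let $|\theta|=1$. The functions $f$ whose projection $f_\theta$ is extremal in $\pp_1$ are dense in $\pp_d\cap\cc_U^\infty$.
\end{proposition}

\begin{proof}
As before, it suffices to approximate a non-zero $f$ with $\supp f\subset U$. Choose $p\in U$ with $p\cdot\theta>x\cdot\theta$ for all $x\in\supp f$. After a linear change of variables, $p=e_1$ and the linear form $x\cdot\theta$ is a positive multiple of $x_1$. So we may take $\theta=e_1$, and $\supp f$ lies in the body $U\cap\{|x_1|<1\}$.

Let $S$ be the segment $[-\frac34e_1,\frac34e_1]$. By Fact \ref{fact:bump}, we may assume that $f>0$ on $S$. Fix $\delta$ so small that $f*\psi_\delta$ is as close to $f$ as we wish, that $f>0$ on $S+\overline B_\delta$, and that
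$$
\supp(f*\psi_\delta)\subset U\cap\{|x_1|\leq1-2\delta\},\qquad\pm e_1+\overline B_\delta\subset U.
$$

Write $\xi=(t,\eta)\in\R\times\R^{d-1}$. For $\eps>0$, put
$$
u(t)=1+\cos2\pi t+K_1(t)+\eps^{-1}\widehat f(t,0),\qquad L(t)=\nabla_\eta\widehat f(t,0).
$$
Lemma \ref{lem:touch} applies to $u$, with $t_0=\frac12$, and to each component of the odd function $L$. It gives $B_N$ and a vector-valued $D_N$. Define the even real function
$$
F_N(t,\eta)=\widehat f(t,\eta)+\eps\bigl(1+\cos2\pi t+K_1(t)+|\eta|^2+B_N(t)\bigr)+D_N(t)\cdot\eta .
$$

We claim that $F_N\geq0$ for large $N$. It suffices to consider $t\geq0$. Since $\widehat f$ is a Schwartz function and $u(t)\geq c/t$ for large $t$, there is $T$, independent of $N$, with the following properties. For $t\geq T$ we have $|L(t)|^2\leq\eps^2u(t)/4$, and the Hessian of $\widehat f(t,\cdot)$ has norm at most $\eps$ everywhere. For $0\leq t\leq T$,
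$$
F_N(t,\eta)\geq\eps\Bigl(\min_{[0,T]}K_1+|\eta|^2\Bigr)-O(1/N)(1+|\eta|),
$$
which is non-negative for large $N$. For $t\geq T$, Taylor's formula in $\eta$ gives
\begin{align}
F_N(t,\eta)&\geq\eps(u+B_N)(t)+(L+D_N)(t)\cdot\eta+\frac\eps2|\eta|^2\notag\\
&\geq\eps(u+B_N)(t)-\frac1{2\eps}|(L+D_N)(t)|^2.\label{eq:square}
\end{align}
On $[T,t_N-\frac12]$ we have $u\geq c'/N$ and $|D_N|=O(N^{-2})$. Hence $|L+D_N|^2\leq\eps^2u$ there for large $N$, and \eqref{eq:square} is non-negative by (b). On $\Delta_k$ with $k\geq N$, property (d) and the decay of $L'$ give $|(L+D_N)(t)|\leq CN^{-2}|t-\tau_k|$. So \eqref{eq:square} is non-negative by (c). This proves the claim.

Define $f_N$ by $\widehat{f_N}(\xi)=\Psi(\delta|\xi|)F_N(\xi)$. Then
$$
f_N=f*\psi_\delta+\frac\eps2\bigl(\psi_\delta(\cdot-e_1)+\psi_\delta(\cdot+e_1)\bigr)+\eps h+h_N,
$$
where
$$
\widehat h=\Psi(\delta|\xi|)\bigl(1+K_1(t)+|\eta|^2\bigr),\qquad\widehat{h_N}=\Psi(\delta|\xi|)\bigl(\eps B_N(t)+D_N(t)\cdot\eta\bigr).
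$$
A function of $t$ in $\ee_{3/4}$, multiplied by a polynomial in $\eta$, is the Fourier transform of a distribution supported on $S$. So $h$ and $h_N$ are supported in $S+\overline B_\delta$, where $f*\psi_\delta>0$. For fixed $\eps$ we have $h_N\to0$ in $\cc_U^\infty$. Choosing $\eps$ small and then $N$ large, we get $f_N\in\pp_d\cap\cc_U^\infty$, as close to $f*\psi_\delta$ as we wish.

The projection $(f_N)_{e_1}$ has Fourier transform $\eps\Psi(\delta t)(u+B_N)(t)$. Since $u+B_N\in\ee_1$, this has finitely many non-real zeros, by (b), (c) and Lemma \ref{lem:jensen}. The projection vanishes for $1-2\delta<|s|<1-\delta$. Its outer part has Fourier transform $\eps\Psi(\delta t)\cos2\pi t$, which has only real zeros. By Theorem \ref{th:gap} in dimension one, the projection is extremal.
\end{proof}

\subsection{Generic functions are extremal}

We can now prove the main result.

\begin{theorem}\label{th:main}
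Let $d\geq1$. Let $X$ be one of the following spaces: $\cc(\R^d)$ with locally uniform convergence, the Schwartz space $\ss(\R^d)$, $\cc_U$, or $\cc_U^\infty$, where $U$ is a body.
\begin{enumerate}
\item[(i)] The elements of $\pp_d\cap X$ that are extremal in $\pp_d$ form a dense $G_\delta$ subset of $\pp_d\cap X$.
\item[(ii)] In the last two cases, assume that $U$ is a ball. The elements of $\Omega_d^+\cap X$ that are extremal in $\pp_d$, and hence in $\Omega_d^+$, form a dense $G_\delta$ subset of $\Omega_d^+\cap X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Convergence in $X$ implies locally uniform convergence. So the cones are closed in the Fr\'echet space $X$ and are Baire spaces, and the sets in question are $G_\delta$ by Lemma \ref{lem:gdelta}. It remains to prove density.

Let first $X=\cc_U^\infty$. Part (ii) is Proposition \ref{prop:radial}, which also gives (i) when $d=1$. For $d\geq2$, fix a countable dense set $\Theta$ of unit vectors. The map $f\mapsto f_\theta$ is continuous from $X$ to $\cc(\R)$. By Lemma \ref{lem:gdelta} and Proposition \ref{prop:direction}, the functions for which $f_\theta$ is extremal form a dense $G_\delta$ set. By Baire's theorem, the set of $f$ for which $f_\theta$ is extremal for all $\theta\in\Theta$ is dense.

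Take such an $f$, and let $g\in I(f)$. By Fact \ref{fact:proj}, for each $\theta\in\Theta$ there is $c_\theta$ with $\widehat g(t\theta)=c_\theta\widehat f(t\theta)$ for all $t$. At $t=0$ we find that $c_\theta=\widehat g(0)/\widehat f(0)$ does not depend on $\theta$. By continuity, $g$ is a multiple of $f$. So $f$ is extremal.

The other cases follow by approximation. If $f\in\pp_d\cap\cc_U$, then $f(\cdot/\lambda)*\psi_\delta$ belongs to $\pp_d\cap\cc_U^\infty$ for $\lambda<1$ and small $\delta$, and these functions approximate $f$ uniformly. If $X$ is $\cc(\R^d)$ or $\ss(\R^d)$, the functions $\bigl(f\,\psi(\cdot/R)/\psi(0)\bigr)*\psi_\delta$ are smooth compactly supported elements of $\pp_d$. They tend to $f$ in $X$ as $R\to\infty$ and $\delta\to0$. All these operations preserve radial symmetry, and each space $\cc_U^\infty$ involved embeds continuously in $X$.
\end{proof}

\begin{corollary}\label{cor:borisov}
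Let $d\geq1$.
\begin{enumerate}
\item[(i)] There is a dense $G_\delta$ subset of $\pp_d\cap\ss(\R^d)$ whose elements $f$ are extremal in $\pp_d$, are not Gaussians, and satisfy $f>0$ and $\widehat f>0$ everywhere.
\item[(ii)] For every body $U$, there is a dense $G_\delta$ subset of $\pp_d\cap\cc_U^\infty$ whose elements $f$ are extremal in $\pp_d$ and satisfy $f>0$ on $U$ and $\widehat f>0$ on $\R^d$.
\end{enumerate}
Both statements also hold for subsets of $\Omega_d^+$, with $U$ a ball.
\end{corollary}

\begin{proof}
Strict positivity of $f$, or of $\widehat f$, on a given compact set is an open condition in these spaces. It is also dense: add a small Gaussian in case (i), and a small function from Fact \ref{fact:bump} in case (ii), where the compact set for $f$ is taken inside $U$. Exhaust $\R^d$ and $U$ by countably many compact sets, and intersect the resulting open sets with the set given by Theorem \ref{th:main}.

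Every Gaussian satisfies $f(2x)f(0)^3=f(x)^4$ for all $x$. This closed condition fails for non-zero compactly supported functions, which are dense. So the Gaussians form a nowhere dense set, and we may remove its closure.
\end{proof}

Schwartz functions are integrable over every closed subgroup of $\R^d$. The functions in (i) are therefore \emph{good} in the sense of \cite[Definition 3.1]{Bor}. They answer the question in \cite[Section 5]{Bor}, and they disprove the conjecture as stated in \cite{JMR}.

\begin{remark}
Non-extremal functions are dense too, since one may add to $f$ a small element of the cone that is not proportional to it. By Baire's theorem, the extremals therefore do not form an $F_\sigma$ set in any of the cones of Theorem \ref{th:main}. In particular, they cannot be listed by countably many families depending continuously on finitely many parameters in compact ranges. The density of extreme points is a feature that these cones share with Poulsen's simplex \cite{Po}.
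\end{remark}

\section{Conclusion}

The closure of the set of extremals is the whole cone, and a typical positive positive definite function cannot be decomposed. This gives a precise form to the view, expressed in \cite{JMR}, that the extremals cannot be classified.

Theorem \ref{th:main} does not decide whether a given function is extremal. Our necessary and sufficient conditions cover only the functions of Theorem \ref{th:iff}. Also, the counterexamples to Borisov's conjecture come from Baire's theorem and are not explicit. Two questions are left open.

\medskip

\noindent{\bf Question 1.}\ \\
{\sl Can the condition in Theorem \ref{th:iff}(i) be extended to all functions that are positive inside their supporting ball and whose Fourier transform has infinitely many non-real zeros?}

\medskip

\noindent{\bf Question 2.}\ \\
{\sl Let $0<a<1$. Is there a non-Gaussian extremal with $0<f(x)\leq Ce^{-a\pi|x|^2}$ and $0<\widehat f(\xi)\leq Ce^{-a\pi|\xi|^2}$?}

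\medskip

For $a=1$ there is none, by Hardy's uncertainty principle \cite{Ha}. Our construction relies on a gap in the support, so it says nothing about real analytic functions.

\end{document}
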